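\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cut}{\mathbin{\backslash\!\backslash}}

\title{A short proof that fibredness of 3-manifolds is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baroni's theorem that recognising fibred compact
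orientable $3$-manifolds is in \NP. The certificate consists of a normal fibre
and a single certificate that a sutured manifold is a product.
\end{abstract}

\tableofcontents

\section{Introduction}

We call a compact connected orientable $3$-manifold \emph{fibred} when it is the
total space of a surface bundle over the circle. Stallings \cite{Sta}
characterised the irreducible fibred manifolds by their fundamental groups, and
Thurston \cite{Thu} described the homology classes of their fibres. Neither
result says how quickly one can be convinced that a triangulated manifold is
fibred. Baroni \cite{Bar} recently settled this with the following theorem, of
which we give a much shorter proof (see Section~\ref{sec:main}).

\begin{theoremintro}[Baroni]\label{thm:main}
Given a triangulation of a compact connected orientable $3$-manifold $M$,
deciding whether $M$ is fibred is in \NP.
\end{theoremintro}

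In other words, the fibred manifolds, and only those, have certificates that can
be checked in time polynomial in the number $t$ of tetrahedra. Nothing is assumed
about the boundary of $M$, or about its essential spheres and tori. Before
\cite{Bar}, membership in \NP{} was known for:
\begin{enumerate}
\item recognition of $S^2\times S^1$ and of $D^2\times S^1$, by Ivanov
  \cite[Theorem~3]{Iva};
\item recognition of product sutured manifolds, by Lackenby
  \cite[Theorem~12.1]{Lac};
\item fibredness of closed orientable irreducible atoroidal manifolds, by
  Schleimer \cite[Corollary~1.4]{Sch11}.
\end{enumerate}
Like Baroni, we use the first two results.

One would like to exhibit a normal fibre $F$ and apply Lackenby's theorem to the
manifold $M\cut F$ obtained by cutting along it. However, the genus of every
fibre may be exponential in $t$ (see \cite[Section~1]{Bar}), and then $M\cut F$
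is too large to write down. All but $O(t)$ of its cells lie in an interval
bundle, the \emph{parallelity bundle}. Baroni's plan, which we follow, is to
discard the large part of this bundle and certify that the rest is a product.
The difficulty is that the annuli and squares bounding the bundle need not be
vertical in $M\cut F$; they can even bound knotted tubes. Baroni classifies them
for a least-weight fibre using annular simplifications, encloses the bad ones in
tubes, and records the outcome in a certificate subject to twenty-seven
conditions.

Our observation is that these annuli and squares can be left alone. We cut
\emph{inside} the bundle, along one separating annulus in each large component.
Lemma~\ref{lem:wing} shows that such a cut never affects whether a manifold is a
product. The verifier can make the cuts unaided, and $F$ need not have least
weight. Baroni's certificate is also designed to recover the monodromy; we do
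not address this.

The other ideas are borrowed. Splitting along product annuli belongs to Gabai's
theory of sutured manifolds \cite{Gab}. Computing the parallelity bundle by the
algorithm of Agol, Hass and Thurston \cite{AHT} goes back to Schleimer
\cite{Sch11} and Lackenby \cite[Sections~9--11]{Lac}. We obtain a fibre with small
coordinates from the work of Tollefson and Wang \cite{TW}, as do Schleimer
\cite[Theorem~6.3.3]{Sch01} and Baroni \cite[Section~5]{Bar}; our version of this
step needs no classification of surfaces in torus bundles. No result proved in
\cite{Bar} is used.

\paragraph{Conventions and notation.}
\begin{itemize}
\item Manifolds and maps are piecewise linear, and $I=[0,1]$.
\item $M$ is a compact connected oriented $3$-manifold, with a triangulation
  $\TTT$ having $t$ tetrahedra. An orientation can be found in polynomial time.
\item A \emph{fibre} of $M$ is a connected surface that is a fibre of some
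  fibration $M\to S^1$. Every fibred manifold has one.
\item Integers are written in binary.
\end{itemize}

\section{Normal surfaces and orbit counting}

\subsection{Normal coordinates}

We refer to \cite[Section~3.3]{Mat} for normal surface theory. A normal surface
$F$ meets each tetrahedron in normal discs, which come in four triangle types and
three quadrilateral types. It is encoded by the vector
$\vv_F\in\ZZ_{\ge0}^{7t}$ that counts the discs of each type. Its \emph{support}
is the set of types that occur. A vector in $\ZZ_{\ge0}^{7t}$ encodes a normal
surface exactly when it satisfies the \emph{matching equations}, which have the
form $v_i+v_j=v_k+v_l$, and its support contains at most one quadrilateral type
in each tetrahedron. Sums and multiples of normal surfaces are defined through
their vectors. In particular, $2F$ is the frontier of a regular neighbourhood
of $F$.

\subsection{The algorithm of Agol, Hass and Thurston}

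A \emph{pairing} on $\{1,\dots,n\}$ is a monotone bijection between two
subintervals, specified by its values at the endpoints. The \emph{orbits} of a
family of pairings are the classes of the equivalence relation it generates.

\begin{theorem}[Orbit counting {\cite[Theorems~12 and~16]{AHT}}]\label{thm:aht}
Suppose we are given $k$ pairings on $\{1,\dots,n\}$, a partition of this set
into $m$ intervals, and a weight function
$z\colon\{1,\dots,n\}\to\{0,1\}^d$ that is constant on each interval. Then the
sums of $z$ over the orbits can be listed, with their multiplicities, in time
polynomial in $k$, $m$, $d$ and $\log n$.
\end{theorem}

In particular, we can count orbits. We can also \emph{mark} a list of points, by
giving each its own indicator coordinate in $z$. We then learn which marked
points share an orbit, and the total weight of the orbit of each.

\section{Trimming the parallelity bundle}

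\subsection{Pre-sutured manifolds and wings}

Adopting Baroni's term, a \emph{pre-sutured manifold} is a compact orientable
$3$-manifold $V$ with two disjoint compact subsurfaces
$\partial_0V,\partial_1V\subseteq\partial V$. We write $\partial_hV$ for their
union, and $\partial_vV$ for the closure of $\partial V\setminus\partial_hV$. We
call $V$ a \emph{product} if
\[
(V,\partial_0V,\partial_1V)\cong(R\times I,\,R\times\{0\},\,R\times\{1\})
\]
for some surface $R$. We need two standard facts about products.
\begin{itemize}
\item[(P1)] Gluing two products along a component of $\partial_v$ of each, so
  that $\partial_i$ meets $\partial_i$, gives a product. Indeed, the gluing map
  is isotopic to one that preserves the $I$ coordinate.
\item[(P2)] An incompressible annulus in $R\times I$, disjoint from
  $\partial R\times I$ and with one boundary circle in each $R\times\{i\}$, is
  carried to an annulus $c\times I$ by an isotopy preserving
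  $\partial R\times I$ \cite[Lemma~3.4]{Wal}.
\end{itemize}

\begin{definition}[Wing]
Let $V$ be a connected pre-sutured manifold. A \emph{wing} of $V$ is a
submanifold $Z$ that is an $I$-bundle over a compact connected surface $Q$
\emph{other than a disc}, such that:
\begin{enumerate}
\item $Z\cap\partial_hV$ is the $\partial I$-bundle over $Q$;
\item the frontier of $Z$ in $V$ is a properly embedded annulus $A$ disjoint
  from $\partial_vV$, and is the part of $Z$ over one circle of $\partial Q$;
\item the part of $Z$ over the other circles of $\partial Q$ lies in
  $\partial_vV$.
\end{enumerate}
\emph{Removing} $Z$ gives the closure $V'$ of $V\setminus Z$, with
$\partial_iV'=V'\cap\partial_iV$.
\end{definition}

Note that $V'$ is connected and that $A$ is a component of $\partial_vV'$.

\begin{lemma}[Removing a wing]\label{lem:wing}
With this notation, $V$ is a product if and only if $V'$ is a product. In that
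case, $Q$ is orientable.
\end{lemma}

\begin{proof}
The surface $Z\cap\partial_hV$ is a double cover of the connected surface $Q$.
So, if $Z$ meets both $\partial_0V$ and $\partial_1V$, this cover is trivial and
\begin{equation}\label{eq:straight}
Z=Q\times I,\qquad Q\times\{i\}\subseteq\partial_iV\quad(i=0,1).
\end{equation}
Since $V$ is orientable, \eqref{eq:straight} forces $Q$ to be orientable.

If $V'$ is a product, then $A$ joins $\partial_0V$ to $\partial_1V$. Hence
\eqref{eq:straight} holds, and $V$ is a product by (P1).

Conversely, let $V=R\times I$. We first prove \eqref{eq:straight}. If $Q$ has a
second boundary circle, the part of $Z$ over it is a whole component of
$\partial R\times I$, so $Z$ meets both $\partial_0V$ and $\partial_1V$.
Otherwise $Q$ has one boundary circle and is not a disc. It therefore contains
simple closed curves $a$ and $b$ that cross exactly once; if $Q$ is
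non-orientable, take two copies of a one-sided curve. The part of $Z$ over $a$ is
a surface properly embedded in $V$, and the copy of $b$ in the middle section of
$Z$ crosses it once. By invariance of the mod~$2$ intersection number, $b$ cannot
be homotoped off $Z$. But $b$ can be homotoped into either $\partial_iV$, so $Z$
meets both. This proves \eqref{eq:straight}.

Thus $A$ has a boundary circle $c_i$ in each $\partial_iV$. If $A$ is
incompressible, then $V'$ is a product by (P2). If not, each $c_i$ is
null-homotopic in $V$, hence in $\partial_iV$, and so bounds a disc there. The
two sides of $c_i$ in $\partial_iV$ are $Q\times\{i\}$ and $\partial_iV'$. Since
$Q$ is not a disc, $\partial_iV'$ is a disc and $R$ is not a sphere. In
particular, $V$ is irreducible. Push the sphere
$\partial_0V'\cup A\cup\partial_1V'$ slightly into $V'$. It bounds a ball in $V$,
and this ball is not the side containing $Z$, because that side meets
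$\partial V$. So $V'$ is a ball in whose boundary $\partial_0V'$ and
$\partial_1V'$ are disjoint discs. That is, $V'$ is the product $D^2\times I$.
\end{proof}

\subsection{The trimmed manifold}\label{sec:trimmed}

Let $F$ be a connected two-sided non-separating normal surface in $M$. Then
$W=M\cut F$ is a connected pre-sutured manifold, where $\partial_0W$ and
$\partial_1W$ are the two copies of $F$. The surface $F$ is a fibre exactly when
$W$ is a product.

The normal discs cut the tetrahedra into polyhedral \emph{pieces}, and $W$ is
obtained by gluing these along faces. A piece between two discs of the same type
is a \emph{prism}: it is a polygon times $I$. The others are \emph{gut pieces}.
Each tetrahedron contains at most six gut pieces, of finitely many possible
shapes.

Perform only those face gluings that join a prism to a prism. The result is the
\emph{parallelity bundle} $Y$. It is an orientable $I$-bundle over the compact
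surface $S$ obtained by gluing the corresponding polygons along their sides. An
edge of $\partial S$ is \emph{free} if the rectangle over it lies in
$\partial M$. Otherwise the rectangle is glued to a gut piece, and the edge is
\emph{attaching}. There are $O(t)$ attaching edges. Since $W$ is connected and
contains a gut piece, each component of $S$ has at least one. The map $Y\to W$ is
an embedding away from the closed rectangles over the attaching edges.

Let $S_j$ be a component of $S$, and let $k_j\ge1$ be the number of its boundary
circles that contain attaching edges. Join these circles into a connected set by
$k_j-1$ disjoint properly embedded arcs. Let $P_j$ be a regular neighbourhood of
this set, and let $Q_j$ be the closure of $S_j\setminus P_j$. The surface $P_j$
consists of $k_j$ annuli joined by bands in the pattern of a tree. So it is
planar, and its boundary consists of the $k_j$ given circles and one more,
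namely $P_j\cap Q_j$. It follows that $Q_j$ is connected. Since
$\chi(S_j)=1-k_j+\chi(Q_j)$, we have
\begin{equation}\label{eq:disc}
Q_j\text{ is a disc}\iff\chi(S_j)=2-k_j.
\end{equation}

Suppose that $Q_j$ is not a disc. It misses the attaching edges, so the part
$Z_j$ of $Y$ over it embeds in $W$. The circle $P_j\cap Q_j$ is two-sided and $Y$
is orientable, so the part of $Y$ over this circle is an annulus. The other
circles of $\partial Q_j$ consist of free edges. Hence $Z_j$ is a wing of $W$,
and these wings are pairwise disjoint.

\begin{definition}[Trimmed manifold]
The \emph{trimmed manifold} $N_F$ is obtained from $W$ by removing $Z_j$ for
every $j$ such that $Q_j$ is not a disc.
\end{definition}

\begin{proposition}[Trimming detects fibres]\label{prop:trim}
The surface $F$ is a fibre if and only if $N_F$ is a product. In that case, $S$
is orientable.
\end{proposition}

\begin{proof}
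Remove the wings one at a time, applying Lemma~\ref{lem:wing} at each step. If
$W$ is a product, the lemma also shows that every $Q_j$ is orientable. So is
$S_j$, being the union of $Q_j$ and a planar surface along one circle.
\end{proof}

\section{The certificate}

\subsection{Recognising products}

When a pre-sutured manifold $N$ is triangulated, we require $\partial_0N$ and
$\partial_1N$ to be subcomplexes.

\begin{theorem}[Product recognition {\cite[Theorem~12.1]{Lac}},
{\cite[Section~11]{LS}}]\label{thm:product}
Deciding whether a triangulated connected pre-sutured manifold $N$ is a product
is in \NP.
\end{theorem}

Lackenby states this for sutured manifolds with handle structures, such as those
dual to triangulations. To apply it, one first checks by inspection that each
component of $\partial_vN$ is an annulus joining $\partial_0N$ to $\partial_1N$.

Baroni \cite[Section~4.1]{Bar} points out that the proof in \cite{Lac} needs
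$\partial_vN\ne\emptyset$, and that \cite{LS} supplies the remaining case. That
case can also be deduced as follows. By \cite[Theorem~3.2]{LP}, if $R$ is a
closed connected orientable surface, then the $23$rd barycentric subdivision of
any triangulation of $R\times I$ contains an edge path isotopic to
$\{*\}\times I$. So, when $\partial_vN=\emptyset$, let the certificate name a
properly embedded edge path from $\partial_0N$ to $\partial_1N$ in this
subdivision. The verifier drills it out, taking the new annulus as $\partial_v$;
the number of tetrahedra grows by at most a constant factor. If $N$ is a product,
then some path yields a product. If some path yields a product, then $N$ is one
by (P1).

\subsection{Construction of the trimmed manifold}

Trimming replaces $S$ by a planar surface, which is determined by its boundary.
So we can build $N_F$ without finding the arcs that define the surfaces $P_j$.

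\begin{proposition}[Computing the trimmed manifold]\label{prop:compute}
There is a polynomial-time algorithm that takes $\TTT$ and the vector of a normal
surface $F$, and does one of the following:
\begin{itemize}
\item it correctly reports that $F$ is not a fibre;
\item it confirms that $F$ is connected, two-sided and non-separating, and
  outputs a triangulation of the pre-sutured manifold $N_F$ with $O(t)$
  tetrahedra.
\end{itemize}
\end{proposition}

\begin{proof}
The normal discs of one type form a linearly ordered \emph{stack}. So do the
prisms between them, and their polygons. We number the objects of any one kind
(discs, pieces, oriented polygons, or corners of polygons) so that corresponding
objects in a stack receive consecutive numbers. In a triangle of $\TTT$, a stack
meets a run of consecutive parallel arcs or rectangles, whose ends can be read
from $\vv_F$. Hence the gluings across that triangle are described by $O(1)$
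pairings, and every relation below is generated by $O(t)$ pairings. The gut
pieces, their gluings, and the positions of the attaching edges in their stacks
can also be read from $\vv_F$. Each of the next four steps applies
Theorem~\ref{thm:aht}.

\emph{Preliminary checks.}
Count the components of $F$, of $2F$ and of $M\cut F$. Unless there are one, two
and one respectively, report that $F$ is not a fibre. We are now in the setting
of Section~\ref{sec:trimmed}. Identify $\partial_hW$ with $2F$, and mark the
discs that are faces of gut pieces. This tells us which of them lie in
$\partial_0W$ and which in $\partial_1W$.

\emph{Components and orientations.}
Relate two oriented polygons when they are glued compatibly along a side. The
orbits are the components of the orientation double cover of $S$. Mark both
orientations of every polygon that has an attaching edge. We learn which
attaching edges lie in the same component $S_j$, and whether $S_j$ is orientable.
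If some $S_j$ is not, then $F$ is not a fibre, by Proposition~\ref{prop:trim}.
Otherwise choose one orbit over each $S_j$. This orients $S$, and we know the
resulting direction of every attaching edge.

\emph{Boundary circles.}
Relate two corners of polygons when a gluing of sides identifies them. The orbits
are the vertices of $S$. Form a second relation by also joining the two ends of
each free edge. Its orbits are the interior vertices of $S$, together with the
components of the complement in $\partial S$ of the open attaching edges. Mark
the corners at the ends of the attaching edges. The second relation tells us
which attaching edge follows a given one along $\partial S$. The first tells us
whether they are separated by a single vertex or by an arc of free edges. Thus we
know $k_j$, and the cyclic sequence of attaching edges and free arcs around each
of the $k_j$ circles.

\emph{Euler characteristics.}
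Repeat the second step with one more weight coordinate for each stack, to count
the polygons of $S_j$ in that stack. This gives the numbers of polygons, sides
and free edges of $S_j$. As we know its attaching edges, we get its number of
edges. We also get the number of corners of $S_j$ on each edge $e$ of $\TTT$. If
a vertex of $S$ on $e$ is not the end of an attaching edge, then its corners fill
all the dihedral angles at $e$, so their number is the degree of $e$. For each of
the $O(t)$ other vertices, the first relation of the previous step, with constant
weight $1$, counts its corners. Subtracting these corners and dividing by the
degrees gives the number of remaining vertices of $S_j$. Hence we know
$\chi(S_j)$.

\emph{Assembly.}
For each $j$, build a connected oriented planar surface $S_j'$ with $k_j$
boundary circles carrying the cyclic sequences found above, each free arc being
a single edge. If $\chi(S_j)\ne2-k_j$, give it one further boundary circle,
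consisting of a single edge. By \eqref{eq:disc} and the classification of
surfaces, $S_j'$ is homeomorphic to $S_j$ if $Q_j$ is a disc, and to $P_j$
otherwise. The homeomorphism can be chosen to preserve the orientation and each
attaching edge. Triangulate $S_j'$ by cutting it along arcs into one polygon and
coning from an interior point. This uses $O(t)$ triangles in total.

The orientations of $S$ and $M$ orient the interval fibres of $Y$, and so
identify $Y$ with $S\times I$. For each attaching edge $a$ we know the
orientation of its polygon, and therefore how $a\times I$ is glued to its gut
piece. Glue the gut pieces to one another as in $W$, and glue the manifolds
$S_j'\times I$ to them by these maps. The result is $N_F$. Each surface
$S_j'\times\{0\}$ or $S_j'\times\{1\}$ lies in the same $\partial_iN_F$ as the
normal discs of the gut pieces that it abuts. We have expressed $N_F$ as a union
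of $O(t)$ polyhedra of bounded complexity, and barycentric subdivision gives the
triangulation.
\end{proof}

\subsection{Verification of a fibre}

\begin{corollary}[Certifying a normal fibre]\label{cor:fibre}
Given $\TTT$ and the vector of a normal surface $F$, deciding whether $F$ is a
fibre of $M$ is in \NP.
\end{corollary}

\begin{proof}
The verifier runs the algorithm of Proposition~\ref{prop:compute}, and rejects if
it reports that $F$ is not a fibre. Otherwise it checks a certificate, as in
Theorem~\ref{thm:product}, that $N_F$ is a product. By
Proposition~\ref{prop:trim}, such a certificate exists exactly when $F$ is a
fibre.
\end{proof}

\section{Fibres with small coordinates}

\subsection{Fibres of non-positive Euler characteristic}

It remains to find a fibre whose vector has polynomially many digits.

\begin{proposition}[A fibre with small coordinates]\label{prop:small}
If $M$ has a fibre $F_0$ with $\chi(F_0)\le0$, then it has a normal fibre all of
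whose coordinates are at most $4^{7t}$.
\end{proposition}

Under this hypothesis, $M$ is irreducible and $\partial M$ consists of
incompressible tori. We recall what we need about the Thurston seminorm $x$ on
$H_2(M,\partial M;\RR)$. Following \cite{TW}, a non-empty oriented incompressible
boundary-incompressible surface is \emph{taut} if it realises $x$ in its class
and no non-empty union of its components is null-homologous. It is
\emph{lw-taut} if, among the taut surfaces in its class, it meets the edges of
$\TTT$ in the fewest points. Call an integral class \emph{fibred} if it is a
positive multiple of the class of an oriented fibre. The following facts are
classical.
\begin{itemize}
\item[(F1)] An oriented fibre $F$ is taut, and a taut surface in the class $k[F]$,
  with $k\ge1$, is isotopic to $k$ parallel copies of $F$. See
  \cite[Section~3]{Thu}; the components lift to the cyclic cover $F\times\RR$,
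  where \cite[Proposition~3.1]{Wal} applies.
\item[(F2)] The seminorm $x$ is the maximum of a finite set of linear functionals.
  If $F$ is a fibre with $\chi(F)<0$, then $[F]$ lies in the open cone over a
  top-dimensional face of the unit ball, and every integral class in this cone is
  fibred \cite[Theorems~2, 3 and~5]{Thu}.
\item[(F3)] Since $M$ is irreducible and $\pi_1(M)$ is torsion-free, every
  epimorphism $\pi_1(M)\to\ZZ$ with finitely generated kernel is induced by a
  fibration \cite[Theorem~2]{Sta}.
\end{itemize}

\begin{theorem}[{\cite[Theorem~3.3 and Corollary~3.4]{TW}}]\label{thm:tw}
Let $G$ be an lw-taut normal surface in $M$. The non-empty normal surfaces whose
supports are contained in that of $G$ can be oriented so that all of them are
lw-taut, and any two of them satisfy
\[
[H+H']=[H]+[H']\quad\text{and}\quad x([H]+[H'])=x([H])+x([H']).
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
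Take an lw-taut surface $G$ in the class $[F_0]$. By (F1), it is isotopic to
$F_0$. We may assume that it is normal, since normalisation does not increase the
number of intersections with the edges \cite[Section~3.3]{Mat}. We use the
orientations of Theorem~\ref{thm:tw}. As $G$ is connected, it is an oriented
fibre whichever orientation it receives.

Consider the polyhedron in $\RR^{7t}$ defined by the matching equations, by
$v_i\ge1$ for $i$ in the support of $G$, and by $v_i=0$ for all other $i$. It
contains $\vv_G$ and lies in the non-negative orthant, so it has a vertex
$\mathbf u$. This vertex is the unique solution of a square system
$B\mathbf u=\mathbf b$, obtained by reading $7t$ of the constraints as
equalities. Each row of the integer matrix $(B\,|\,\mathbf b)$ has $\ell^1$-norm
at most $4$. By Cramer's rule and Hadamard's inequality, the entries of
$\lvert\det B\rvert\,\mathbf u$ are integers no larger than $4^{7t}$. This vector
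has the same support as $G$, so it encodes a normal surface $E$.

For a large integer $k$, the vector $k\vv_E-\vv_G$ is non-negative and again has
this support. Thus $kE=G+H$ for a non-empty normal surface $H$. By
Theorem~\ref{thm:tw}, the surface $E$ is taut, so $[E]\ne0$, and
\[
k[E]=[G]+[H],\qquad x(k[E])=x([G])+x([H]).
\]
We claim that $[E]$ is fibred.

If $\chi(G)=0$, then $\pi_1(M)$ is polycyclic, so all its subgroups are finitely
generated. By (F3), every non-zero integral class is fibred.

If $\chi(G)<0$, the open cone of (F2) containing $[G]$ is the set where one of the
functionals, say $\ell$, is strictly larger than all the others. Any other
functional $\ell'$ satisfies
\[
\ell'(k[E])=\ell'([G])+\ell'([H])<x([G])+x([H])=x(k[E]).
\]
So only $\ell$ attains the maximum at $[E]$. Hence $[E]$ lies in the same cone,
and is fibred.

By (F1), every component of $E$ is a fibre. Its coordinates are at most those
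of $E$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The verifier accepts certificates of two kinds:
\begin{itemize}
\item a certificate that $M$ is $S^2\times S^1$ or $D^2\times S^1$, both
  recognition problems being in \NP{} by \cite[Theorem~3]{Iva};
\item the vector of a normal surface $F$ with coordinates at most $4^{7t}$,
  together with a certificate from Corollary~\ref{cor:fibre} that $F$ is a fibre.
\end{itemize}
In the second case the vector has $O(t^2)$ digits, and one checks directly that
it encodes a normal surface. So both kinds are verified in time polynomial in
$t$, and either kind proves that $M$ is fibred.

Conversely, suppose that $M$ is fibred. If it has a sphere or a disc as a fibre,
then, being orientable, it is $S^2\times S^1$ or $D^2\times S^1$, and it has a
certificate of the first kind. Otherwise it has a fibre of non-positive Euler
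characteristic, and Proposition~\ref{prop:small} and Corollary~\ref{cor:fibre}
provide a certificate of the second kind.
\end{proof}

\end{document}
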